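\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{microtype}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ran}{\operatorname{Ran}}
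\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A converse to the index theorem for exactly flat bands\\ in Bistritzer--MacDonald Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang and Stubbs found Bistritzer--MacDonald Hamiltonians that have exactly flat bands away from the chiral limit because they restrict to a subsystem of Fredholm index two. We prove that at a simple magic angle an index is the only possible cause of exact flatness. For arbitrary smooth tunnelling potentials, any single value of the nonchiral coupling and any energy, a flat band exists if and only if the eigenvalue equation, differentiated finitely many times, has a closed elliptic subsystem of index two. The band is then doubly degenerate, and on an open dense set its eigenfunctions are differential transforms of solutions of a two-component Dirac equation. The Huang--Stubbs potentials are the case in which no differentiation is needed. We deduce this from a theorem on periodic Dirac operators with any number of layers. If the chiral part has $h$ isolated flat bands, then the full operator has $h$ flat bands at a given energy exactly when it has such a subsystem of index $h$, and under $C_2T$ symmetry it never has exactly $h-1$. Examples show that flat bands of multiplicity $h-2$, or of multiplicity $h-1$ without the symmetry, need not come from an index.
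\end{abstract}

\section{Introduction}

The standard continuum description of twisted bilayer graphene is the Bistritzer--MacDonald (BM) model \cite{BM}. Its Hamiltonian at Bloch momentum $k$ is
\begin{equation}\label{eq:BM}
 H_k(\alpha,\lambda)=\begin{pmatrix}\lambda W_V&D(\alpha)^*+\bar k\\ D(\alpha)+k&\lambda W_V\end{pmatrix},
\end{equation}
where
\[
 D(\alpha)=\begin{pmatrix}2D_{\bar z}&\alpha U(z)\\ \alpha U(-z)&2D_{\bar z}\end{pmatrix},\qquad
 W_V=\begin{pmatrix}0&V(z)\\ V(-z)&0\end{pmatrix}.
\]
The potential $U$ describes interlayer tunnelling between opposite sublattices, and $V$ between equal ones. The parameter $\alpha$ is inversely proportional to the twist angle. Section~\ref{sec:model} gives the precise setting.

In the chiral limit $\lambda=0$ there are magic values of $\alpha$ at which the central bands are exactly flat \cite{TKV,BEWZ,WL}. Zworski asked whether this can happen for $\lambda\ne0$ \cite[Open Problem~3]{Z}, and Huang and Stubbs \cite{HS} showed that it can. At a simple magic angle the zero modes of $D(\alpha)$ and $D(\alpha)^*$ span line bundles $L$ and $M$. If $W_V$ exchanges them, the Hamiltonian restricts to an operator of index two on $L\oplus M$, which has zero modes at every momentum. By first-order perturbation theory, Huang and Stubbs also showed that no other $V$ keeps two zero-energy flat bands for \emph{all} $\lambda$.

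That argument says nothing about a given Hamiltonian. Flatness at a single coupling, and more generally the characterization of flat bands in the $(\alpha,\lambda)$ plane, are left open in \cite[Section~5]{HS}. The underlying question is the following.
\begin{quote}
A positive index produces an exactly flat band. Must an exactly flat band come from an index?
\end{quote}
The difficulty is that flatness is a global spectral property, while a subsystem is a set of additional local differential equations satisfied by the eigenfunctions.

Our first result, Theorem~\ref{thm:BM}, answers this question for the BM model at every simple magic angle. One has to allow the subsystem to involve derivatives of the wave function $\psi=(a,b)$. We therefore rewrite the eigenvalue equation as a first-order system for
\[
 (a,D(\alpha)^*a,\dots,(D(\alpha)^*)^na;\ b,D(\alpha)b,\dots,D(\alpha)^nb),
\]
and call a subbundle preserved by this system a \emph{reduction of order $n$} (Definition~\ref{def:red}). For all smooth $U,V$ and all real $\lambda,E$ we prove
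\[
 E\in\operatorname{Spec}H_k(\alpha,\lambda)\ \text{for every }k
 \quad\Longleftrightarrow\quad
 H(\alpha,\lambda)-E\ \text{has a reduction of index two}.
\]
No smallness is assumed. The reductions of order zero and index two are those of \cite{HS}. On an open dense set, finitely many Laplace transformations turn the reduction that we construct into a two-component system of the same form as theirs.

Our second result, Theorem~\ref{thm:general}, contains the main step. It applies to periodic Dirac operators with any number of layers and arbitrary smooth Hermitian matrix potentials, including periodic strain fields, electrostatic potentials and commensurate magnetic fields. Suppose that the chiral part has $h$ isolated flat bands. Then the full operator has $h$ flat bands at an energy if and only if it has a reduction of index $h$ there. Under $C_2T$ symmetry it cannot have exactly $h-1$. At a simple magic angle $h=2$, so these two statements account for every flat band.

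The proof works at complex momenta far from the real ones. There the value at a point $x$ of any derivative of a flat-band Bloch function satisfies a $\bar\partial$-equation in the momentum. A Schwarz lemma shows that a nonzero solution of this equation cannot decay faster than a fixed power. This leaves too few solutions for the derivatives at $x$ to be linearly independent, and the relations among them are the equations of the subsystem.

We now describe related work. The first real magic angle of the standard potential exists \cite{WL} and is simple \cite{BHZint}. The structure of the chiral flat bands is analyzed in \cite{BHZfine}, and their splitting for small $\lambda$ in \cite{BZ}. In the chiral limit, the connection with index theory and holomorphic bundles is discussed in \cite{PG,CDVRQ,IN}; in particular, Parhizkar and Galitski \cite{PG} argue on physical grounds that flatness imposes an index condition. For scalar operators in a magnetic field, Dubrovin and Novikov \cite{DN} describe the flat ground level, and Novikov and Veselov \cite{NV} construct flat excited levels from chains of Laplace transformations. See \cite{Dan,SC} for recent constructions of flat excited levels. These constructions pass from a special structure to a flat band, and we go in the opposite direction.

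Several tools are borrowed. Complex momenta were introduced by Thomas \cite{Th} to exclude flat bands, and the easy bound on the number of flat bands below is an argument of his type. We use the Grushin problem of \cite{BZ}, with a large imaginary momentum in place of a small coupling. The $\bar\partial$-equation comes from inverse scattering \cite{BC}, and the Schwarz lemma adapts the Siegel--Andreotti argument for pseudoconcave manifolds \cite{An}. Obtaining differential equations by counting sections is familiar from Baker--Akhiezer modules \cite{Na}. We also use a Spencer complex \cite{Sp}, a case of Fourier--Mukai inversion \cite{Mu} and Carleman's unique continuation argument \cite{Ca}. We prove the versions that we need.

\subsection{Paper Organization}
Section~\ref{sec:model} defines reductions and states the results. Section~\ref{sec:index} shows that a reduction of positive index gives flat bands. Section~\ref{sec:complex} develops the estimates at complex momenta and restricts the number of flat bands, and Section~\ref{sec:converse} constructs the reduction. Section~\ref{sec:discussion} lists what remains open. The examples are in Appendix~\ref{app:examples}.

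\section{Model and main results}\label{sec:model}

Let $\Lambda\subset\C$ be a lattice and $X=\C/\Lambda$. Write $\ip zk=\operatorname{Re}(z\bar k)$, $D_{\bar z}=-\ii\partial_{\bar z}$, $D_z=-\ii\partial_z$, and let $\Lambda^*$ be the set of $G$ with $\ip\gamma G\in2\pi\Z$ for all $\gamma\in\Lambda$. Let $\cE$ be a smooth Hermitian vector bundle over $X$. Its rank is the number of layers. We use the same letters for bundles and sections and for their lifts to $\C$.

Let $D$ be a Cauchy--Riemann operator on $\cE$. This means that in a local unitary frame $D=2D_{\bar z}+A(z)$ with a smooth matrix $A$. Then $D^*=2D_z+A^*$, and $[D,D^*]$ has order zero. Given smooth Hermitian endomorphisms $W_1,W_2$ of $\cE$, set
\begin{equation}\label{eq:H}
 H=\begin{pmatrix}W_1&D^*\\ D&W_2\end{pmatrix},\qquad
 H_k=\begin{pmatrix}W_1&D^*+\bar k\\ D+k&W_2\end{pmatrix}:H^1(X;\cE\oplus\cE)\to L^2(X;\cE\oplus\cE).
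\end{equation}
An energy can be absorbed into $W_1$ and $W_2$, so we work at energy zero. The numbers of flat bands of $H$ and of its chiral part are
\[
 m(H)=\min_k\dim\ker H_k,\qquad h=\min_k\bigl(\dim\ker(D+k)+\dim\ker(D+k)^*\bigr).
\]
We say that \emph{the chiral flat bands are isolated} if $\dim\ker(D+k)$ is independent of $k$. The same then holds for the adjoint, since the index is constant. We say that $H$ has \emph{$C_2T$ symmetry} if there is an antiunitary involution $\sQ$ of $L^2(X;\cE)$ with
\begin{equation}\label{eq:C2T}
 \sQ D\sQ=D^*,\qquad \sQ W_1\sQ=W_2.
\end{equation}

In the BM model $\Lambda=\Z+\ee^{2\pi\ii/3}\Z$ and $K=4\pi/3$. The sections of $\cE$ are the $\C^2$-valued functions with $f(z+\gamma)=\diag(\ee^{-\ii\ip\gamma K},\ee^{\ii\ip\gamma K})f(z)$, so $\deg\cE=0$. Of the usual symmetry conditions on $U,V\in C^\infty(\C)$ we need only
\begin{equation}\label{eq:UV}
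 U(z+\gamma)=\ee^{\ii\ip\gamma K}U(z),\quad V(z+\gamma)=\ee^{\ii\ip\gamma K}V(z),\quad V(-z)=\overline{V(z)}\qquad(\gamma\in\Lambda).
\end{equation}
For real $\lambda$ and $E$, the operator $H(\alpha,\lambda)-E$ is \eqref{eq:H} with $D=D(\alpha)$ and $W_1=W_2=\lambda W_V-E$. It satisfies \eqref{eq:C2T} with $\sQ f(z)=\overline{f(-z)}$. The parameter $\alpha$ is \emph{magic} if $\ker(D(\alpha)+k)\ne0$ for all $k$, and \emph{simple magic} if this kernel is one-dimensional for all $k$.

We next differentiate the equation $H\psi=0$. For $\psi=(a,b)$ it reads
\begin{equation}\label{eq:sys}
 Da+W_2b=0,\qquad D^*b+W_1a=0.
\end{equation}
Put $a_j=(D^*)^ja$ and $b_j=D^jb$, and define the \emph{$n$-jet}
\[
 j_n\psi=(a_0,\dots,a_n;b_0,\dots,b_n),\quad\text{a section of}\quad J_n=\cE^{\oplus(n+1)}\oplus\cE^{\oplus(n+1)}.
\]
By induction on $j$, commuting $D$ with $D^*$ and using \eqref{eq:sys}, there are bundle maps $F_j,F_j'$ such that solutions satisfy
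\[
 Da_j=F_j(a_0,\dots,a_{j-1},b_0),\qquad D^*b_j=F_j'(a_0,b_0,\dots,b_{j-1}).
\]
Let $J^a,J^b\subset J_n$ be the copies of $\cE$ in the slots $a_n$ and $b_n$. For an arbitrary section $\Psi=(a_0,\dots,a_n;b_0,\dots,b_n)$ of $J_n$, define
\begin{align*}
 \nabla\Psi&=\bigl((Da_j-F_j)_{j\le n};\ (Db_j-b_{j+1})_{j<n}\bigr)\in C^\infty(J_n/J^b),\\
 \nabla'\Psi&=\bigl((D^*a_j-a_{j+1})_{j<n};\ (D^*b_j-F_j')_{j\le n}\bigr)\in C^\infty(J_n/J^a).
\end{align*}
Then $\Psi$ is the $n$-jet of a solution of \eqref{eq:sys} if and only if $\nabla\Psi=0$ and $\nabla'\Psi=0$.

\begin{definition}\label{def:red}
A \emph{reduction of $H$ of order $n$} is a smooth subbundle $R\subset J_n$ over $X$ with two properties.
\begin{enumerate}
\item In every fibre, $R\cap(J^a\oplus J^b)=L\oplus M$, where $L\subset J^a$ and $M\subset J^b$ are smooth subbundles.
\item The operator $\nabla$ maps sections of $R$ to sections of $R/M\subset J_n/J^b$, and $\nabla'$ maps them to sections of $R/L\subset J_n/J^a$.
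\end{enumerate}
Its \emph{index} is $\ind R=\deg L-\deg M$. The \emph{reduced system} is \eqref{eq:sys} together with the differential equations $j_n\psi\in R$.
\end{definition}

A reduction of order zero is a pair of subbundles $L,M\subset\cE$, preserved by $D$ and $D^*$ respectively, with $W_1L\subset M$ and $W_2M\subset L$. This is the structure in \cite[Lemma~3.1]{HS}. The trivial reductions $R=0$ and $R=J_n$ have index zero. The index argument of \cite{HS} extends to every order.

\begin{proposition}[An index gives flat bands]\label{prop:index}
Every reduction $R\subset J_n$ satisfies $\ind R\le m(H)$. If equality holds, then every solution of $H\psi=0$ in $L^2(\C)$ solves the reduced system.
\end{proposition}

Our main results are converses of this proposition.

\begin{theorem}[Characterization of flat bands in the BM model]\label{thm:BM}
Let $U,V$ be smooth and satisfy \eqref{eq:UV}, and let $\lambda,E\in\R$. If $\alpha$ is simple magic, the following are equivalent.
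\begin{enumerate}
\item[(a)] $E$ is an eigenvalue of $H_k(\alpha,\lambda)$ for every $k$.
\item[(b)] There are exactly two flat bands at $E$, that is, $m(H(\alpha,\lambda)-E)=2$.
\item[(c)] $H(\alpha,\lambda)-E$ has a reduction of index two.
\end{enumerate}
The reduction can be chosen so that, near each point of an open dense set, a linear differential operator maps the solutions of a scalar system
\begin{equation}\label{eq:two}
 2D_{\bar z}u+\mu v=0,\qquad 2D_zv+\mu'u=0
\end{equation}
with smooth coefficients bijectively onto the solutions of the reduced system. If $\alpha$ is not magic, then (a), (b) and (c) all fail.
\end{theorem}

\begin{theorem}[Converse to the index theorem]\label{thm:general}
Every operator \eqref{eq:H} satisfies $m(H)\le h$. If the chiral flat bands are isolated, then moreover:
\begin{enumerate}
\item $m(H)=h$ if and only if $H$ has a reduction of index $h$;
\item if $H$ has $C_2T$ symmetry, then $m(H)\ne h-1$.
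\end{enumerate}
\end{theorem}

The last result shows that reductions of all orders are needed, and that Theorem~\ref{thm:general} does not extend to smaller multiplicities.

\begin{proposition}[Sharpness]\label{prop:sharp}
There are operators \eqref{eq:H}, with isolated chiral flat bands, of each of the following kinds.
\begin{enumerate}
\item For any $n\ge1$: two layers, $C_2T$ symmetry, $m(H)=h=2$, and no reduction of index two has order less than $n$.
\item $m(H)=h-1=1$, and no reduction has positive index.
\item $C_2T$ symmetry, $m(H)=h-2=2$, and no reduction has index two.
\end{enumerate}
\end{proposition}

Besides standard elliptic and analytic Fredholm theory, we use the Riemann--Roch theorem on the torus. It says that on a bundle $F$, an operator with principal part $2D_{\bar z}$ has index $\deg F$, and one with principal part $2D_z$ has index $-\deg F$.

\section{From an index to flat bands}\label{sec:index}

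The operators $\nabla$ and $\nabla'$ obey the Leibniz rules
\begin{equation}\label{eq:Leib}
 \nabla(f\Psi)=f\nabla\Psi+(2D_{\bar z}f)\Psi,\qquad \nabla'(f\Psi)=f\nabla'\Psi+(2D_zf)\Psi
\end{equation}
in the respective quotients. Moreover, $\nabla$ preserves sections of $J^a$, where it acts as $D$, and $\nabla'$ preserves sections of $J^b$, where it acts as $D^*$. Hence $\nabla'\nabla\Psi$ and $\nabla\nabla'\Psi$ are well defined as sections of $J_n/(J^a\oplus J^b)$.

\begin{lemma}\label{lem:commute}
We have $\nabla'\nabla=\nabla\nabla'$.
\end{lemma}

\begin{proof}
By \eqref{eq:Leib} the difference is a bundle map. Fix a point $x$. The system \eqref{eq:sys} can be solved recursively in formal power series at $x$, with the coefficients of $(z-x)^j$ in $a$ and of $(\bar z-\bar x)^j$ in $b$ chosen freely. Thus every vector in the fibre of $J_n$ at $x$ equals $j_n\psi(x)$ for a smooth $\psi$ such that $H\psi$ vanishes to infinite order at $x$. Then $\nabla j_n\psi$ and $\nabla'j_n\psi$ also vanish to infinite order at $x$, so the bundle map is zero there.
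\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:index}]
Put $R^0=R/(L\oplus M)$. By Lemma~\ref{lem:commute}, for each $k$ we have a complex
\[
 0\longrightarrow C^\infty(R)\xrightarrow{\ d_0\ }C^\infty(R/M)\oplus C^\infty(R/L)\xrightarrow{\ d_1\ }C^\infty(R^0)\longrightarrow0,
\]
\[
 d_0\Psi=\bigl((\nabla+k)\Psi,(\nabla'+\bar k)\Psi\bigr),\qquad d_1(\phi,\phi')=(\nabla'+\bar k)\phi-(\nabla+k)\phi'.
\]
Choose a smooth splitting $R=L\oplus M\oplus R^0$, and let $\xi$ be the symbol of $2D_{\bar z}$. The symbol of $d_0+d_1^*$ is the direct sum of $\xi$ on $L$, of $\bar\xi$ on $M$, and of $(f,g)\mapsto(\xi(f+g),\bar\xi(f-g))$ on $R^0\oplus R^0$. So the complex is elliptic, and its Euler characteristic is
\[
 \deg L-\deg M+\deg R^0-\deg R^0=\ind R.
\]

We claim that $d_1$ is onto for all but finitely many $k$ modulo $\Lambda^*$. Through the splitting, $\nabla$ and $\nabla'$ define a connection on $R^0$. If a section $\varphi$ of $(R^0)^*$ annihilates the range of $d_1$, then $\ee^{-\ii\ip zk}\varphi$ is parallel on $\C$ for the dual connection. Parallel sections form a finite-dimensional space, and nonzero ones with different Bloch characters are linearly independent. This proves the claim.

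For all other $k$ we get $\dim\ker d_0\ge\ind R$. If $d_0\Psi=0$, then $\ee^{\ii\ip zk}\Psi=j_n(\ee^{\ii\ip zk}\psi)$ with $\psi\in\ker H_k$, so $\ker d_0$ injects into $\ker H_k$. The set where $\dim\ker H_k\ge\ind R$ is closed, and therefore it is all of $\C$.

Finally, $\dim\ker H_k=m(H)$ outside a proper real analytic subset of $\C$. If $\ind R=m(H)$, the injection above is thus a bijection for almost every $k$. The last assertion follows from the Bloch decomposition of an $L^2$ solution.
\end{proof}

\section{Complex momenta and the number of flat bands}\label{sec:complex}

For $\kappa=(k,\ell)\in\C^2$ put
\[
 e_\kappa(z)=\ee^{\ii(k\bar z+\ell z)/2},\qquad k'=\bar\ell,\qquad \zeta=\ell-\bar k,\qquad t=|\zeta|,\qquad D_k=D+k,
\]
\[
 H(\kappa)=e_\kappa^{-1}He_\kappa=\begin{pmatrix}W_1&D_{k'}^*\\ D_k&W_2\end{pmatrix}.
\]
Real momenta form the plane $t=0$, and $D_{k'}^*=D_k^*+\zeta$. The family $H(\kappa)$ is holomorphic and Fredholm, so each set $\{\kappa:\dim\ker H(\kappa)\ge d\}$ is an analytic subset of $\C^2$. An analytic subset that contains the totally real plane $t=0$, or a nonempty open set, is all of $\C^2$. Hence
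\begin{equation}\label{eq:generic}
 m(H)=\min_{\kappa\in\Omega}\dim\ker H(\kappa)\quad\text{for every nonempty open }\Omega\subset\C^2.
\end{equation}

We use three elementary facts throughout.
\begin{itemize}
\item \emph{Adjoints.} $H(\kappa)^*=H(\kappa')$, where $\kappa'=(k',\bar k)$ is obtained by exchanging $k$ and $k'$.
\item \emph{Periodicity.} Adding $G\in\Lambda^*$ to both $k$ and $k'$ conjugates $H(\kappa)$ by the unitary $\ee^{\ii\ip zG}$. In estimating $L^2$ norms we may therefore assume that $k$ is bounded, or that $k'$ is bounded.
\item \emph{Mirror statements.} Passing to the coordinate $\bar z$ exchanges the roles of $(a,D,W_1,k,\zeta)$ and $(b,D^*,W_2,\ell,-\bar\zeta)$. Every statement about one group has a mirror statement about the other.
\end{itemize}

Unless stated otherwise, the chiral flat bands are now assumed isolated. Let $\pi_k$ and $\varpi_k$ be the orthogonal projections onto $A_k=\ker D_k$ and $B_k=\ker D_k^*$. Let $\cG_k$ be the generalized inverse of $D_k$. It has kernel $B_k$ and satisfies $\cG_kD_k=1-\pi_k$ and $D_k\cG_k=1-\varpi_k$. These operators depend smoothly on $k$. Set
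\[
 \Pi=\diag(\pi_k,\varpi_{k'}),\qquad \Pi'=\Pi(\kappa')=\diag(\pi_{k'},\varpi_k).
\]
Both projections have rank $h$.

\begin{lemma}[Grushin problem]\label{lem:Grushin}
There are $t_0>0$ and $C$ with the following property. For $t\ge t_0$, $f\in L^2$ and $w\in\Ran\Pi$, there is a unique $\psi\in H^1$ with $H(\kappa)\psi-f\in\Ran\Pi'$ and $\Pi\psi=w$. It satisfies
\[
 \|\psi\|+\|H(\kappa)\psi-f\|\le C(\|f\|+\|w\|).
\]
\end{lemma}

\begin{proof}
With $f=(f_1,f_2)$ and $w=(u,v)$, the conditions are equivalent to
\[
 a+\cG_kW_2b=u+\cG_kf_2,\qquad b+\cG_{k'}^*W_1a=v+\cG_{k'}^*f_1.
\]
Write the left side as $(1+\mathcal K)\psi$. The operator $\mathcal K$ is uniformly bounded on $L^2$. Its square is diagonal, and the entries of $\zeta\mathcal K^2$ are
\begin{align*}
 \cG_kW_2(D_{k'}^*-D_k^*)\cG_{k'}^*W_1&=\cG_kW_2(1-\pi_{k'})W_1-(D_kW_2\cG_k^*)^*\cG_{k'}^*W_1,\\
 \cG_{k'}^*(D_{k'}^*-D_k^*)W_1\cG_kW_2&=(1-\varpi_{k'})W_1\cG_kW_2-\cG_{k'}^*(D_k^*W_1\cG_k)W_2.
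\end{align*}
Each factor on the right is bounded and depends on at most one of $k,k'$, with a continuous periodic norm. Hence $\|\mathcal K^2\|\le C/t$, and $1+\mathcal K$ has a uniformly bounded inverse for large $t$. The remaining bound follows from $H(\kappa)\psi-f=\Pi'(\diag(W_1,W_2)\psi-f)$.
\end{proof}

\begin{proof}[Proof of the bound $m(H)\le h$]
We do not assume isolation here. Choose $k_*$ at which the minimum defining $h$ is attained. The preceding proof applies when $k,k'\in k_*+\Lambda^*$, because the norms of the factors are then constant. For such $\kappa$ with $t$ large, $\Pi$ is injective on $\ker H(\kappa)$. Now use \eqref{eq:generic} with $\Omega=\C^2$.
\end{proof}

For $t>t_0$, let $\Phi(\kappa)w$ be the solution in Lemma~\ref{lem:Grushin} with $f=0$, and extend $\Phi$ to $L^2$ by $\Phi=\Phi\Pi$. By elliptic regularity, $\Phi$ is a smooth family of operators from $L^2$ to $C^\infty$. Define the effective Hamiltonian
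\[
 S=H(\kappa)\Phi=\Pi'S\Pi=\begin{pmatrix}S_{11}&S_{12}\\ S_{21}&S_{22}\end{pmatrix}:A_k\oplus B_{k'}\to A_{k'}\oplus B_k.
\]
By uniqueness, every $\psi\in\ker H(\kappa)$ equals $\Phi\Pi\psi$. Therefore
\begin{equation}\label{eq:rank}
 \dim\ker H(\kappa)=h-\rank S(\kappa).
\end{equation}
Put $\Phi'=\Phi(\kappa')$. Since $\Pi\Phi=\Pi$ and $\Phi'^*\Pi'=\Pi'$, computing $\Phi'^*H(\kappa)\Phi$ in two ways gives
\begin{equation}\label{eq:adjoint}
 S(\kappa)=S(\kappa')^*,\qquad\text{and so}\qquad \Phi'^*H(\kappa)=S(\kappa).
\end{equation}

The identities $\varpi_{k'}f=(-k')^{-n}\varpi_{k'}D^nf$ and $\pi_{k'}f=(-\bar k')^{-n}\pi_{k'}(D^*)^nf$ can be differentiated in $k'$. They show that, for bounded $k$ and every $n$,
\begin{equation}\label{eq:high}
 \pi_{k'},\ \varpi_{k'}\ \text{and their first derivatives in $k'$ are }O(t^{-n})\text{ as maps }H^n\to L^2.
\end{equation}

\begin{lemma}[Expansion at infinity]\label{lem:expansion}
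For $u\in A_k$ define
\begin{equation}\label{eq:recursion}
 a^0=u,\quad b^0=0,\qquad b^{j+1}=-D_k^*b^j-W_1a^j,\quad a^{j+1}=-\cG_kW_2b^{j+1}.
\end{equation}
As $t\to\infty$, uniformly for bounded $k$ and $\|u\|\le1$,
\[
 \Phi(u,0)\sim\sum_{j\ge0}\zeta^{-j}(a^j,b^j)\ \text{ in }C^\infty,\qquad
 S_{21}u\sim\sum_{j\ge1}\zeta^{-j}\varpi_kW_2b^j,\qquad S_{11}=O(t^{-\infty}).
\]
\end{lemma}

\begin{proof}
Let $\psi_J$ be the sum of the terms with $j\le J$ in the first series. Then
\[
 H(\kappa)\psi_J=\Bigl(-\zeta^{-J}b^{J+1},\ \sum_{j=1}^J\zeta^{-j}\varpi_kW_2b^j\Bigr),
\]
and $\Pi\psi_J=(u,0)+O(t^{-\infty})$ by \eqref{eq:high}. Apply Lemma~\ref{lem:Grushin} to $r=\Phi(u,0)-\psi_J$, with $f=(\zeta^{-J}b^{J+1},0)$. It shows that $r$ and $H(\kappa)r$ are $O(t^{-J})$ in $L^2$, which proves the statements about $S$.

On $\Ran\Pi'$ the $H^s$ norm is at most $C_st^s$ times the $L^2$ norm, so $\|H(\kappa)r\|_{H^s}=O(t^{s-J})$. The elliptic estimate $\|r\|_{H^{s+1}}\le C_s(\|H(\kappa)r\|_{H^s}+t\|r\|_{H^s})$ then gives $\|r\|_{H^s}=O(t^{s-J})$. Since $J$ is arbitrary, the expansion holds in $C^\infty$.
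\end{proof}

The projections $\Pi$ and $\Pi'$ are not holomorphic in $\kappa$. The next lemma measures the effect of this.

\begin{lemma}[The $\bar\partial$-equations]\label{lem:dbar}
Let $\delta$ denote $\partial_{\bar k}$ or $\partial_{\bar\ell}$, and let $t>t_0$.
\begin{enumerate}
\item We have $\|\delta S\|\le C\|S\|$ and $\|\partial_{\bar\ell}S_{21}\|+\|\partial_{\bar k}S_{12}\|\le Ct^{-2}\|S\|$.
\item Suppose $S\equiv0$. Let $\Theta(\kappa)$ be a continuous linear functional on $C^\infty(\cE\oplus\cE)$ that is polynomial in $\kappa$, and write $s=\Theta\Phi=(s_1,s_2)$. Then, with $C$ independent of $\Theta$,
\[
 \|\delta s\|\le C\|s\|,\qquad \|\partial_{\bar\ell}s_1\|+\|\partial_{\bar k}s_2\|\le Ct^{-2}\|s\|,\qquad \|(\partial_{\bar k}s_1)\pi_k\|\le Ct^{-1}\|s\|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The operators $\Gamma=\Pi(\delta\Pi)\Phi$ and $\Gamma'=\Phi'^*(\delta\Pi')\Pi'$ are uniformly bounded. Differentiating $\Pi\Phi=\Pi$ and $\Pi^2=\Pi$ gives
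\begin{equation}\label{eq:dPhi}
 \Pi\,\delta\Phi=\Pi\,\delta\Pi-\Gamma,\qquad \Pi(\delta\Pi)\Pi=0.
\end{equation}
Since $\delta H(\kappa)=0$, we have $\delta S=H(\kappa)\delta\Phi$, and \eqref{eq:adjoint} gives $\Phi'^*\delta S=S\,\delta\Phi$. Differentiating $S=\Pi'S$ gives $\Phi'^*\delta S=\Gamma'S+\Pi'\delta S$. Comparing the two, we find
\begin{equation}\label{eq:dS}
 \Pi'(\delta S)\Pi=-\Gamma'S-S\Gamma.
\end{equation}
Together with $S=\Pi'S\Pi$, this proves $\|\delta S\|\le C\|S\|$.

Take $\delta=\partial_{\bar\ell}$, with $k$ bounded. Then $\delta\Pi=\diag(0,\delta\varpi_{k'})$ and $\delta\Pi'=\diag(\delta\pi_{k'},0)$. So the first row of $\Gamma$ and the second column of $\Gamma'$ vanish. As $S_{21}=\varpi_kS_{21}\pi_k$, equation \eqref{eq:dS} gives
\[
 \partial_{\bar\ell}S_{21}=-\Gamma'_{21}S_{11}-S_{22}\Gamma_{21},\qquad
 \Gamma_{21}=\varpi_{k'}(\delta\varpi_{k'})\Phi_{21},\quad (\Gamma'_{21})^*=\pi_{k'}(\delta\pi_{k'})^*\Phi'_{12}.
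\]
By Lemma~\ref{lem:expansion} at $\kappa$ and its mirror statement at $\kappa'$, the operators $\Phi_{21}$ and $\Phi'_{12}$ are uniformly bounded from $L^2$ to each $H^n$. By \eqref{eq:high}, $\Gamma_{21}$ and $\Gamma'_{21}$ are $O(t^{-\infty})$. With the mirror estimate, this proves (1).

If $S\equiv0$, then $H(\kappa)\delta\Phi=0$, so $\delta\Phi=\Phi\Pi\,\delta\Phi$. By \eqref{eq:dPhi},
\[
 \delta s=s(\delta\Pi-\Gamma).
\]
This gives the first bound in (2). It also gives $\partial_{\bar\ell}s_1=-s_2\Gamma_{21}$, which with its mirror statement proves the second. For $\delta=\partial_{\bar k}$ it gives $(\delta s_1)\pi_k=-s_1(\delta\pi_k)(\Phi_{11}-\pi_k)$, and $\Phi_{11}-\pi_k=O(t^{-1})$ by Lemma~\ref{lem:expansion}.
\end{proof}

We will use the following inequality three times. Let $\Omega\subset\C$ be a disc or the exterior of a disc, and let $g$ be a bounded $C^1$ function on $\overline\Omega$ with values in a Banach space. Subtracting the Cauchy transform of $\partial_{\bar w}g$ and applying the maximum principle gives
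\begin{equation}\label{eq:CP}
 \sup_\Omega\|g\|\le\sup_{\partial\Omega}\|g\|+\frac2\pi\sup_{z}\int_\Omega\frac{\|\partial_{\bar w}g(w)\|}{|w-z|}\,\dd^2w.
\end{equation}
On a disc of radius $\eps$, the last term is at most $4\eps\sup_\Omega\|\partial_{\bar w}g\|$.

\begin{lemma}[Schwarz lemma at infinity]\label{lem:Schwarz}
Let $f,f_1,f_2$ be $C^1$ functions on $\{t>t_0\}$ with values in Banach spaces. Suppose that $\|f_i\|\le\|f\|\le C_0(\|f_1\|+\|f_2\|)$ and
\[
 \|\partial_{\bar k}f\|+\|\partial_{\bar\ell}f\|\le C_0\|f\|,\qquad \|\partial_{\bar\ell}f_1\|+\|\partial_{\bar k}f_2\|\le C_0t^{-2}\|f\|.
\]
There are $t_1>t_0$ and an integer $n_0\geq1$, depending only on $t_0$ and $C_0$, with the following property. If $n\in\Z$ and $t^n\|f\|$ is bounded on $\{t\ge t_1\}$, then
\begin{equation}\label{eq:Schwarz}
 \sup_{t\ge t_1}t^n\|f\|\le4C_0\,t_1^n\sup_{t=t_1}\|f\|.
\end{equation}
If in addition $n\ge n_0$, then $f=0$ on $\{t\ge t_1\}$.
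\end{lemma}

\begin{proof}
Let $\mu_n$ be the left side of \eqref{eq:Schwarz}, and let $\mu=\sup_{t=t_1}\|f\|$. For fixed $k$, the weight $\zeta^n$ is holomorphic in $\ell$. Apply \eqref{eq:CP} to $\zeta^nf_1$ on $|\zeta|>t_1$. By scaling, $\sup_z\int_{|w|>t_1}|w|^{-2}|w-z|^{-1}\dd^2w$ is a constant multiple of $1/t_1$. Hence
\[
 t^n\|f_1\|\le t_1^n\mu+cC_0t_1^{-1}\mu_n
\]
with an absolute constant $c$. The same bound holds for $f_2$, using the weight $\bar\zeta^n$ with $\ell$ fixed. If $t_1\ge4cC_0^2$, the terms containing $\mu_n$ can be absorbed. This proves \eqref{eq:Schwarz}, with a constant independent of $n$.

Now take a point $(k_0,\ell_0)$ with $|\zeta_0|=t_1$, and consider the holomorphic disc
\[
 k(w)=k_0+\bar\zeta_0(\ii w+w^2/2),\qquad \ell(w)=\ell_0+\zeta_0(\ii w-w^2/2).
\]
Along it $\zeta=\zeta_0(1+2\ii\operatorname{Re}w-\operatorname{Re}(w^2))$, so $t^2\ge t_1^2(1+2|w|^2)$. For $|w|\le1$ we have $\|\partial_{\bar w}f\|\le2t_1C_0\|f\|$. Put $\eps=\min(1,(16t_1C_0)^{-1})$. By \eqref{eq:CP} and then \eqref{eq:Schwarz},
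\[
 \|f(k_0,\ell_0)\|\le2\sup_{|w|=\eps}\|f\|\le8C_0(1+2\eps^2)^{-n/2}\mu\qquad(n\ge0).
\]
For large $n$ this gives $\mu\le\mu/2$. So $\mu=0$, and \eqref{eq:Schwarz} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(2)]
Suppose that $H$ has $C_2T$ symmetry and $m(H)\ge h-1$. We show that $m(H)=h$.

The antiunitary map $\mathscr T(a,b)=(\sQ b,\sQ a)$ conjugates $H(\kappa)$ to $H(\kappa')$ and exchanges $\Pi$ and $\Pi'$. Hence $\mathscr TS(\kappa)\mathscr T=S(\kappa')=S(\kappa)^*$, and in particular $\|S_{11}\|=\|S_{22}\|$. By \eqref{eq:generic} and \eqref{eq:rank}, $S$ has rank at most one, so $\|S_{11}\|\|S_{22}\|=\|S_{12}\|\|S_{21}\|$. With Lemma~\ref{lem:expansion} we obtain
\begin{equation}\label{eq:rankone}
 \|S_{12}\|\,\|S_{21}\|=\|S_{11}\|^2=\|S_{22}\|^2=O(t^{-\infty}).
\end{equation}

Suppose that the expansion of $S_{21}$ is nonzero at some $k=k_*$, with leading order $\zeta^{-j}$. Take $k=k_*$ and $k'=k_*+G$, where $G\to\infty$ in $\Lambda^*$. Then $\|S_{21}(\kappa)\|\ge ct^{-j}$. By \eqref{eq:adjoint} and periodicity, $\|S_{12}(\kappa)\|$ equals the norm of $S_{21}$ at $k=k_*$, $k'=k_*-G$, so it is also at least $ct^{-j}$. This contradicts \eqref{eq:rankone}.

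Thus $S_{21}=O(t^{-\infty})$, and by \eqref{eq:adjoint} and \eqref{eq:rankone} the same holds for $S$. Equation \eqref{eq:rankone} also gives $\|S\|\le2(\|S_{21}\|+\|S_{12}\|)$. By Lemma~\ref{lem:dbar}(1), Lemma~\ref{lem:Schwarz} applies to $(f,f_1,f_2)=(S,S_{21},S_{12})$. So $S=0$ for large $t$, and $m(H)=h$ by \eqref{eq:generic} and \eqref{eq:rank}.
\end{proof}

\section{From flat bands to an index}\label{sec:converse}

We first identify the bundles $L$ and $M$, which depend only on $D$. The spaces $A_k$ have constant dimension, so they form a holomorphic vector bundle over the $k$-plane. A family of functionals $c(k)\in A_k^*$ is called holomorphic if $c(k)u(k)$ is holomorphic for every local holomorphic section $u(k)$.

\begin{lemma}[Holomorphic functionals are evaluations]\label{lem:eval}
Let $x\in\C$, and let $c(k)\in A_k^*$ be a holomorphic family such that
\begin{equation}\label{eq:law}
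 c(k+G)\bigl(\ee^{-\ii\ip{z-x}G}u\bigr)=c(k)u\qquad(u\in A_k,\ G\in\Lambda^*).
\end{equation}
Then there is $\xi\in\cE_x^*$ with $c(k)u=\xi(u(x))$ for all $k$ and all $u\in A_k$.
\end{lemma}

\begin{proof}
Write $c(k)\pi_kf=\int_X\tilde c(k,z)\cdot f(z)\,\dd^2z$, with a smooth family $\tilde c$ of sections of $\cE^*$. By holomorphy, $\partial_{\bar k}\tilde c$ annihilates $A_k$. Hence $\partial_{\bar k}\tilde c=(D^{\mathsf T}+k)g$, where $\mathsf T$ denotes the transpose and $g=\cG_k^{\mathsf T}\partial_{\bar k}\tilde c$ is smooth.

By \eqref{eq:law}, for each $z\in\C$ the functions $\ee^{-\ii\ip{z-x}k}\tilde c(k,z)$ and $\ee^{-\ii\ip{z-x}k}g(k,z)$ are $\Lambda^*$-periodic in $k$. Let $\hat c(z)$ and $\hat g(z)$ be their means. Integration by parts in $k$ shows that $\hat c$, $\hat g$ and $D^{\mathsf T}\hat g$ decay rapidly on $\C$, and that
\[
 \tfrac\ii2(z-x)\hat c=D^{\mathsf T}\hat g.
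\]
Fourier inversion gives $\tilde c(k,z)=\sum_{\gamma\in\Lambda}\ee^{\ii\ip{z+\gamma-x}k}\hat c(z+\gamma)$. For $u\in A_k$ put $\tilde u=\ee^{\ii\ip{z-x}k}u$. Then $D\tilde u=0$, so $D(\tilde u/(z-x))$ is $-2\pi\ii\,u(x)$ times the Dirac mass at $x$. Therefore
\[
 c(k)u=\int_\C\hat c\cdot\tilde u\,\dd^2z=-2\ii\int_\C D^{\mathsf T}\hat g\cdot\frac{\tilde u}{z-x}\,\dd^2z=-4\pi\,\hat g(x)\cdot u(x).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:LM}
The spaces
\[
 L_x=\operatorname{span}\{u(x):u\in A_k,\ k\in\C\},\qquad M_x=\operatorname{span}\{v(x):v\in B_k,\ k\in\C\}
\]
form orthogonal smooth subbundles of $\cE$, with $\deg L=\dim A_k$ and $\deg M=-\dim B_k$.
\end{lemma}

\begin{proof}
The space $L_x$ is spanned by values of smooth sections, so $\dim L_x$ is lower semicontinuous. By Lemma~\ref{lem:eval}, $L_x^*$ is the space of holomorphic families satisfying \eqref{eq:law}. Give that space the norm of $L^2(\C/\Lambda^*)$. If $x_j\to x$, then by Montel's theorem orthonormal systems for the points $x_j$ have a subsequence converging to an orthonormal system for $x$. So $\dim L_x$ is also upper semicontinuous, and $L$ is a smooth subbundle. It is preserved by $D$, since $Du=-ku$ on $A_k$.

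Suppose that $\varphi$ is a smooth section of $\cE$ such that $D_{k_0}^*\varphi$ is pointwise orthogonal to $L$. For $u\in A_k$, the pointwise product $\varphi^*u$ is a periodic function, and
\[
 (2D_{\bar z}+k-k_0)(\varphi^*u)=\varphi^*D_ku-(D_{k_0}^*\varphi)^*u=0.
\]
So $\varphi^*u=0$ when $k-k_0\notin\Lambda^*$, and by continuity for all $k$. Thus $\varphi\perp L$ pointwise. This shows that $M\perp L$, and also that $D_{k_0}|_L$ has no cokernel. Its kernel is $A_{k_0}$, so Riemann--Roch gives $\deg L=\dim A_{k_0}$. The mirror argument applies to $M$.
\end{proof}

Assume from now on that $m(H)=h$. Then $S\equiv0$ by \eqref{eq:generic} and \eqref{eq:rank}, so $e_\kappa\Phi(\kappa)w$ solves \eqref{eq:sys} for every $w$. We regard $J_n^*$ as a subbundle of $J_{n+1}^*$. The \emph{top} of $\sigma\in J_n^*$ is its restriction $(\xi,\eta)$ to $J^a\oplus J^b$. For $x\in\C$ and $\sigma$ in the fibre $J_{n,x}^*$, define
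\[
 s^\sigma(\kappa)w=e_\kappa(x)^{-1}\,\sigma\bigl(j_n(e_\kappa\Phi(\kappa)w)(x)\bigr).
\]
This has the form treated in Lemma~\ref{lem:dbar}(2). Hence Lemma~\ref{lem:Schwarz} applies to $s^\sigma$, with $t_1$ and $n_0$ independent of $n$, $x$ and $\sigma$. We view $s^\sigma$ as a function on $\{t\ge t_1\}$; its norm is periodic. Put
\[
 I_n(x)=\{s^\sigma:\sigma\in J_{n,x}^*\},\qquad N_j(x)=\Bigl\{s\in\bigcup_nI_n(x):\|s\|=O(t^j)\Bigr\}\quad(j\in\Z).
\]
The space $I_n(x)$ is the dual of
\begin{equation}\label{eq:Rn}
 R_n(x)=\operatorname{span}\{j_n(e_\kappa\psi)(x):\psi\in\ker H(\kappa),\ t\ge t_1\}\subset J_{n,x},
\end{equation}
which depends only on $x$ modulo $\Lambda$. We will show that $R_n$ is a reduction for large $n$.

\begin{lemma}[Counting derivatives at a point]\label{lem:count}
For each $x$ and $j\in\Z$ there is a linear map $\lc_j:N_j(x)\to L_x^*\oplus M_x^*$ with kernel $N_{j-1}(x)$. If $\sigma\in J_{n,x}^*$ has top $(\xi,\eta)$, then $s^\sigma\in N_n(x)$ and
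\begin{equation}\label{eq:top}
 \lc_ns^\sigma=(\xi|_L,\eta|_M),\qquad |\lc_ns^\sigma|\le C_n\sup_{t=t_1}\|s^\sigma\|,
\end{equation}
with $C_n$ locally uniform in $x$. Finally, there is $\nu(x)$ such that $I_n(x)=N_n(x)$ for all $n\ge\nu(x)$.
\end{lemma}

\begin{proof}
The entries of $e_\kappa^{-1}j_n(e_\kappa(a,b))$ are $(D_k^*+\zeta)^ja$ and $D_k^jb$. Lemma~\ref{lem:expansion} and its mirror statement therefore give uniform expansions
\[
 s_1^\sigma\sim\sum_{j\le n}\zeta^jc_j(k),\qquad s_2^\sigma\sim\sum_{j\le n}(-\bar\zeta)^jc_j'(\ell),
\]
with $c_j(k)\in A_k^*$ and $c_j'(\ell)\in B_{k'}^*$. The top terms are $c_n(k)u=\xi(u(x))$ and $c_n'(\ell)v=\eta(v(x))$. By periodicity, each $c_j$ satisfies \eqref{eq:law}.

Let $s\in N_j(x)$, so that all coefficients of order above $j$ vanish. Let $u(k)$ be a local holomorphic section of $A_k$. As $\ell\to\infty$, the function $\ell^{-j}s_1(\kappa)u(k)$ converges to $c_j(k)u(k)$ locally uniformly in $k$. Its $\bar k$-derivative is $O(t^{-1})$, by the last estimate of Lemma~\ref{lem:dbar}. So $c_j$ is holomorphic, and Lemma~\ref{lem:eval} identifies it with an element of $L_x^*$. In the same way $c_j'\in M_x^*$. Set $\lc_js=(c_j,c_j')$. The expansions show that the kernel is $N_{j-1}(x)$.

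Locally in $x$, finitely many zero modes form frames of $L$ and $M$. Hence $|\lc_ns^\sigma|\le C\sup_{t\ge t_1}t^{-n}\|s^\sigma\|$. The bound in \eqref{eq:top} now follows from \eqref{eq:Schwarz} with exponent $-n$.

By Lemma~\ref{lem:Schwarz}, $N_{-n_0}(x)=0$. Each quotient $N_j(x)/N_{j-1}(x)$ has finite dimension, so $N_{-1}(x)$ has finite dimension. It is therefore contained in $I_\nu(x)$ for some $\nu$. For $j\ge0$, $\lc_j$ maps $I_j(x)$ onto $L_x^*\oplus M_x^*$, so $N_j(x)=I_j(x)+N_{j-1}(x)$. By induction $N_n(x)=I_n(x)+N_{-1}(x)$, which equals $I_n(x)$ for $n\ge\nu$.
\end{proof}

Lemma~\ref{lem:count} supplies the extra differential equations at each point. To assemble them into a bundle over all of $X$, we must show that their number does not jump.

\begin{lemma}[Constant rank]\label{lem:rank}
For all sufficiently large $n$, the dimension of $I_n(x)$ is independent of $x$, and
\[
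 \dim I_{n+1}(x)=\dim I_n(x)+\rank L+\rank M.
\]
\end{lemma}

\begin{proof}
Since $X$ is compact and connected, it suffices to prove this near a given point $x_0$ for all $n>\nu:=\nu(x_0)$.

\emph{Step 1: setup.} Let $\Sigma$ be the compact set of $\kappa$ with $t=t_1$ and $k$ in a closed fundamental cell. Let $\mathfrak B$ be the Banach space of continuous $(L^2)^*$-valued functions on $\Sigma$. For $\sigma\in J_{n,x}^*$ put $[\sigma]=e_\kappa(x)s^\sigma|_\Sigma\in\mathfrak B$. By \eqref{eq:Schwarz}, $[\sigma]$ determines $s^\sigma$, so we regard $I_n(x)$ as a subspace of $\mathfrak B$. If $\sigma$ is a smooth local section with top $(\xi,\eta)$, then $[\sigma]$ is a smooth function of the base point. The equations $\nabla j_{n+1}\psi=0$ and $\nabla'j_{n+1}\psi=0$ give
\begin{equation}\label{eq:diff}
 2D_z[\sigma]=[\sigma'],\qquad 2D_{\bar z}[\sigma]=[\sigma''],
\end{equation}
where $\sigma'$ and $\sigma''$ are smooth sections of $J_{n+1}^*$ with tops $(\xi,0)$ and $(0,\eta)$.

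On a disc around $x_0$, choose a subbundle $\cC_\nu\subset J_\nu^*$ on whose fibres $[\,\cdot\,]$ is injective, and whose image at $x_0$ is $I_\nu(x_0)$. For $n\ge\nu$ set $\cC_{n+1}=\cC_n\oplus\cC_{n+1}^{\rm top}$. Here $\cC_{n+1}^{\rm top}$ consists of the functionals of $(a_{n+1},b_{n+1})$ that vanish on $L^\perp\oplus M^\perp$. Put $Z_n(x)=[\cC_{n,x}]$. By Lemma~\ref{lem:count} and induction, $[\,\cdot\,]$ is injective on every fibre of every $\cC_n$, and $Z_n(x_0)=I_n(x_0)$. We must show that $Z_n=I_n$ for all $n>\nu$ on one neighbourhood of $x_0$.

Choose a closed complement $\mathfrak B_n$ of $Z_n(x_0)$. For $x$ near $x_0$, let $\rho_n(x)$ be the projection onto $\mathfrak B_n$ along $Z_n(x)$. It is smooth in $x$, and $Y_n=\{\sigma\in J_n^*:[\sigma]\in\mathfrak B_n\}$ is a smooth complement of $\cC_n$. Let $\Delta_n(x)$ be the norm of $[\,\cdot\,]$ on the fibre of $Y_n$ at $x$. Thus $\Delta_n(x)=0$ exactly when $Z_n(x)=I_n(x)$. In Steps 2 and 3, constants and neighbourhoods may depend on $n$.

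\emph{Step 2: a differential inequality.} Let $n>\nu$. Restricting the top to $L^\perp\oplus M^\perp$ annihilates $\cC_n$, so it maps $Y_n$ onto $(L^\perp)^*\oplus(M^\perp)^*$. We can therefore choose a smooth frame $y_i$ of $Y_n$ in which each top $(\xi_i,\eta_i)$ has $\xi_i|_{L^\perp}=0$ or $\eta_i|_{M^\perp}=0$. Put $f_i=\rho_{n+1}[y_i]$ and $|f|=\max_i\|f_i\|$. We claim that
\begin{equation}\label{eq:comparable}
 C^{-1}\Delta_n\le|f|\le C\Delta_n.
\end{equation}
The upper bound is clear. For the lower bound, take $y\in Y_n$ and write $[y]=\rho_{n+1}[y]+[c]+[c_1]$ with $c\in\cC_n$ and $c_1\in\cC_{n+1}^{\rm top}$. Applying \eqref{eq:top} to $y-c-c_1\in J_{n+1}^*$ gives $|c_1|\le C\|\rho_{n+1}[y]\|$. Since $[y]=\rho_n[y]=\rho_n(\rho_{n+1}[y]+[c_1])$, we get $\|[y]\|\le C\|\rho_{n+1}[y]\|$, as claimed.

For $\sigma\in J_{n+1}^*$ we have $\|\rho_{n+1}[\sigma]\|\le C\Delta_{n+1}|\sigma|$. For $\sigma\in J_n^*\oplus\cC_{n+1}^{\rm top}=Y_n\oplus\cC_{n+1}$, the same bound holds with $\Delta_n$ in place of $\Delta_{n+1}$. By the choice of frame, at least one of $y_i',y_i''$ is of this second kind. Hence \eqref{eq:diff} and \eqref{eq:comparable} give
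\begin{gather}
 \|\partial_zf_i\|+\|\partial_{\bar z}f_i\|\le C(\Delta_n+\Delta_{n+1}),\label{eq:both}\\
 \|\partial_zf_i\|\le C|f|\quad\text{or}\quad\|\partial_{\bar z}f_i\|\le C|f|,\label{eq:one}
\end{gather}
where the alternative in \eqref{eq:one} depends only on $i$.

\emph{Step 3: unique continuation.} We have $f_i(x_0)=0$. Suppose that $\Delta_n=O(|x-x_0|^p)$ for every $n>\nu$, as is true for $p=0$. Then \eqref{eq:both} and \eqref{eq:comparable} give the same statement for $p+1$. So each $f_i$ vanishes to infinite order at $x_0$.

According to the alternative in \eqref{eq:one}, apply \eqref{eq:CP} to $(x-x_0)^{-p}f_i$, or apply its version for $\partial_w$ to $(\bar x-\bar x_0)^{-p}f_i$. On the disc $|x-x_0|\le\eps$ we obtain
\[
 \sup\frac{|f|}{|x-x_0|^p}\le\eps^{-p}\sup|f|+4C\eps\sup\frac{|f|}{|x-x_0|^p}.
\]
Fix $\eps$ with $4C\eps\le1/2$ and let $p\to\infty$. It follows that $f=0$ on the disc. In particular $I_{\nu+1}=Z_{\nu+1}$ on a disc $\Omega$ around $x_0$.

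\emph{Step 4: higher orders.} Suppose that $n>\nu$ and $I_n=Z_n$ on $\Omega$. A smooth section $\sigma$ of $J_n^*$ then satisfies $[\sigma]=[c]$ for a smooth section $c$ of $\cC_n$. By \eqref{eq:diff}, $[\sigma']=[c']$ and $[\sigma'']=[c'']$. Both $c'$ and $c''$ lie in $J_n^*\oplus\cC_{n+1}^{\rm top}$, so these elements belong to $Z_{n+1}$. The sections $\sigma,\sigma',\sigma''$ span $J_{n+1}^*$, and therefore $I_{n+1}=Z_{n+1}$ on $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(1)]
A reduction of index $h$ gives $m(H)\ge h$ by Proposition~\ref{prop:index}, and we know that $m(H)\le h$.

Conversely, let $m(H)=h$, and take $n$ so large that Lemma~\ref{lem:rank} applies to $n-1$ and $n$. The spaces $R_n(x)$ in \eqref{eq:Rn} have constant dimension and are spanned by smooth sections. They therefore form a subbundle $R\subset J_n$ over $X$.

The projection $R_n(x)\to R_{n-1}(x)$ is onto, with kernel $R_n(x)\cap(J^a\oplus J^b)$. By Lemma~\ref{lem:rank}, this kernel has dimension $\rank L+\rank M$. If $\sigma$ annihilates $R_n(x)$, then $s^\sigma=0$, so by \eqref{eq:top} the top of $\sigma$ annihilates $L_x\oplus M_x$. Thus $L_x\oplus M_x\subset R_n(x)$, and comparing dimensions gives $R\cap(J^a\oplus J^b)=L\oplus M$.

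The bundle $R$ has local frames consisting of jets of solutions, and $\nabla$ and $\nabla'$ annihilate such jets. By \eqref{eq:Leib}, the second condition of Definition~\ref{def:red} holds. So $R$ is a reduction, and $\ind R=h$ by Lemma~\ref{lem:LM}.
\end{proof}

\begin{remark}
The reduction can be computed from the recursion \eqref{eq:recursion}. By Lemma~\ref{lem:Schwarz}, $s^\sigma=0$ if and only if all its coefficients $c_j,c_j'$ vanish. Hence $R_n(x)$ is spanned by the coefficients of the formal series $e_\kappa^{-1}j_n\bigl(e_\kappa\sum_j\zeta^{-j}(a^j,b^j)\bigr)(x)$, as $k$ and $u\in A_k$ vary, together with those of the mirror series.
\end{remark}

We now specialize to the BM model.

\begin{proof}[Proof of Theorem~\ref{thm:BM}]
Let $H=H(\alpha,\lambda)-E$. Statement (a) says that $m(H)\ge1$, and it follows from either (b) or (c). If $\alpha$ is not magic, then $D(\alpha)+k$ has index zero and is injective for some $k$. So $m(H)\le h=0$, and all three statements fail.

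Let $\alpha$ be simple magic. Then the chiral flat bands are isolated and $h=2$. Theorem~\ref{thm:general}(2) excludes $m(H)=1$, so (a) implies (b). By Theorem~\ref{thm:general}(1), (b) is equivalent to (c).

It remains to obtain \eqref{eq:two} for the reduction $R$ just constructed. Here $\deg L=1$ and $\deg M=-1$, while $\cE$ has rank two and degree zero, so $L$ and $M$ are line bundles. The data $(R,L,M,\nabla,\nabla')$ have the following properties:
\begin{quote}
$L,M\subset R$ are independent line subbundles; $\nabla:C^\infty(R)\to C^\infty(R/M)$ and $\nabla':C^\infty(R)\to C^\infty(R/L)$ satisfy \eqref{eq:Leib}; $\nabla$ preserves $L$ and $\nabla'$ preserves $M$; and $\nabla'\nabla=\nabla\nabla'$ in $R^0=R/(L\oplus M)$.
\end{quote}
We lower the rank of $R$ while keeping these properties. By \eqref{eq:Leib}, $\theta=\nabla'|_L:L\to R/L$ and $\theta'=\nabla|_M:M\to R/M$ are bundle maps.

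Suppose that $R^0\ne0$. We claim that the maps $L\to R^0$ and $M\to R^0$ induced by $\theta$ and $\theta'$ cannot both vanish on a disc. If they did, $\nabla$ and $\nabla'$ would induce a flat connection on $R^0$, for which the image of every solution is parallel. A nonzero parallel section of $(R^0)^*$ would then give a local section $\sigma$ of $J_n^*$ such that $e_\kappa(x)s^{\sigma(x)}$ is nonzero and independent of $x$. Since $|e_\kappa(z)|=\ee^{-\operatorname{Im}(\zeta z)/2}$, for each $\kappa$ we can choose $x'$ with $|x'-x|=\eps$ and $|e_\kappa(x'-x)|=\ee^{-\eps t/2}$. Thus $s^{\sigma(x)}=O(t^n\ee^{-\eps t/2})$. Lemma~\ref{lem:Schwarz} gives $s^{\sigma(x)}=0$, a contradiction.

So at each point of an open dense set one of the two induced maps is nonzero, say the first. Near such a point set
\[
 \tilde R=R/L,\qquad \tilde L=\theta(L),\qquad \tilde M=M.
\]
The operators $\nabla$ and $\nabla'$ descend to $\tilde R$, with values in $\tilde R/\tilde M$ and $\tilde R/\tilde L$. For a section $l$ of $L$ we have $\nabla\theta l=\nabla'\nabla l=\theta\nabla l$ in $R^0$, so $\nabla$ preserves $\tilde L$. The other listed properties pass directly to the quotient.

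Let $\tilde\Psi$ solve the new system, and let $\Psi_0$ be any lift to $R$. Then $\nabla'\Psi_0\in\tilde L$, and $\Psi=\Psi_0-\theta^{-1}\nabla'\Psi_0$ is the unique lift with $\nabla'\Psi=0$. Moreover $\nabla\Psi$ is a section of $L$, and $\theta\nabla\Psi=\nabla\nabla'\Psi=0$ in $R^0$, so $\nabla\Psi=0$. Thus a first-order differential operator maps the solutions of the new system bijectively onto those of the old one. This step is a Laplace transformation.

Each new bundle is a quotient of the original $R$, so the claim above remains valid and we can iterate. After finitely many steps, near each point of an open dense set, we reach $R=L\oplus M$. In local frames of $L$ and $M$ annihilated by $\nabla$ and $\nabla'$ respectively, the equations $\nabla\Psi=0$ and $\nabla'\Psi=0$ take the form \eqref{eq:two}.
\end{proof}

\begin{remark}[Order zero]
At a simple magic angle, let $L'\oplus M'$ be a reduction of order zero and index two. Riemann--Roch gives $\deg L'\le1$ and $-\deg M'\le1$, so both are equalities. Then $L'$ and $M'$ are line bundles containing the chiral zero modes, so they equal $L$ and $M$. The reduction condition says that $\lambda W_V-E$ is off-diagonal in the orthogonal splitting $\cE=L\oplus M$. Taking the trace gives $E=0$. In the setting of \cite{HS}, $L$ is spanned by $(p(z),\pm\ii p(-z))$, and the condition becomes $\operatorname{Im}\bigl(\lambda V(z)p(-z)\overline{p(z)}\bigr)=0$. This is their family $\lambda V=f\,p(z)\overline{p(-z)}$ with $f$ real.
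\end{remark}

\section{Discussion and future directions}\label{sec:discussion}

At a simple magic angle, every exactly flat band of a smooth BM Hamiltonian is forced by an index, whatever the coupling and the energy. The mechanism of \cite{HS} is thus the only one, provided that it is allowed to act on derivatives of the wave function. For any number of layers, the same mechanism is the only way in which as many flat bands as the isolated chiral ones can occur at a common energy.

Several questions remain. Theorem~\ref{thm:BM} is a structural characterization, and it does not list the pairs $(U,V)$ that admit a reduction of a given positive order. It would be useful to have such a list, and a bound on the order in terms of the potentials. At a degenerate magic angle, Theorem~\ref{thm:general} treats the multiplicities $h$ and $h-1$ but not smaller ones. Proposition~\ref{prop:sharp} shows that other mechanisms do occur at smaller multiplicities, at least for four layers. Finally, our proof needs smooth potentials, whereas \cite{HS} allows bounded $V$, and it does not cover chiral flat bands that are touched by a dispersive band.

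\appendix
\section{Examples}\label{app:examples}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Choose $\Lambda$ with cell area $4\pi$, and a line bundle of degree one with constant curvature. Its Cauchy--Riemann operator $d$ satisfies $[d,d^*]=1$. We use the standard oscillator description of Landau levels. If $dF=0$, then on the sections $\phi(d^*)F$ the operator $d^*$ multiplies $\phi(w)$ by $w$, and $d$ acts as $\partial_w$. For each $k$ there is one such Bloch section $F$, up to a scalar. The Bloch $L^2$ space then consists of the sections $\phi(d^*)F$ with $\phi=\sum_j\phi_jw^j$ and $\sum_jj!|\phi_j|^2<\infty$. This includes all entire $\phi$ of exponential type.

We can also take $F\in L^2(\C)$. In the symmetric gauge centred at $x$, the choice $F=(z-x)^j\ee^{-|z-x|^2/8}$ gives $(\phi(d^*)F)(x)=(-2\ii)^jj!\,\phi_j$. Suppose now that $\psi=\boldsymbol\phi(d^*)F$ solves \eqref{eq:sys} for every $F$, and that the functions of $w$ representing the entries of $j_n\psi$ are linearly independent. Then the jets of $L^2$ solutions span every fibre of $J_n$. By Proposition~\ref{prop:index}, a reduction of order $n$ and index $m(H)$ would have to be $J_n$, which has index zero. So if $m(H)>0$, no such reduction exists.

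To obtain $C_2T$ symmetry we double an operator. Let $\cE^\sharp$ be the conjugate of the pullback of $\cE$ by $z\mapsto-z$, so that $\sQ f(z)=\overline{f(-z)}$ exchanges sections of $\cE$ and $\cE^\sharp$. Equip $\cE^\sharp$ with $D^\sharp=\sQ D^*\sQ$, $W_1^\sharp=\sQ W_2\sQ$ and $W_2^\sharp=\sQ W_1\sQ$. The direct sum satisfies \eqref{eq:C2T}. Its bundle has degree zero, so it is a Dirac operator with periodic matrix potentials. Doubling multiplies $h$ and $m(H)$ by two, and it preserves the property that the jets of $L^2$ solutions span $J_n$.

For (1), take $D=d$ and $W_1=W_2=-\sqrt n$. The solutions are $(a,b)=(w^n,\sqrt n\,w^{n-1})$, so $m(H)=h=1$. The entries of $j_{n-1}\psi$ are nonzero multiples of $1,w,\dots,w^{2n-1}$, which are linearly independent. The double of this operator has the required properties.

For (2), take $q=\ee^{-2}$ and
\[
 D=\begin{pmatrix}d+1&0\\0&d-1\end{pmatrix},\qquad W_1=\begin{pmatrix}q&1\\1&q\end{pmatrix},\qquad W_2=0.
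\]
Here $h=2$. The equation $Da=0$ gives $a=(c_1\ee^{-w},c_2\ee^w)$. The equation $D^*b=-W_1a$ is solvable if and only if the two entries of $W_1a$ vanish at $w=-1$ and $w=1$ respectively, and the solution is then unique. Both conditions read $c_1+c_2=0$. Hence $m(H)=1$, with
\[
 a=(\ee^{-w},-\ee^w),\qquad b=(\beta_+,\beta_-)=\Bigl(\frac{\ee^w-q\ee^{-w}}{w+1},\ \frac{q\ee^w-\ee^{-w}}{w-1}\Bigr).
\]
Up to sign, the entries of the jets are $(w\pm1)^j\ee^{\mp w}$ and $(\partial_w\pm1)^j\beta_\pm$. Each can be written uniquely as $r(w)\ee^w+\tilde r(w)\ee^{-w}$ with rational $r,\tilde r$. For $(\partial_w\pm1)^j\beta_\pm$, the function $r$ has a single pole, at $\mp1$, of order exactly $j+1$. For the other entries $r$ and $\tilde r$ are polynomials. It follows that all the entries are linearly independent. So no reduction of any order has index one, which proves (2). The double of this operator proves (3).
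\end{proof}

\end{document}
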